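\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rat}{\mathcal{R}}
\newcommand{\Hol}{\mathcal{O}}
\newcommand{\Prin}{\mathcal{P}}
\newcommand{\Mer}{\mathcal{M}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Similarity of perturbations of the shift]{Similarity of perturbations of the shift via principal parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Robert's criterion for the similarity of two rank one perturbations $U+r\otimes\phi$ and $U+s\otimes\phi$ of the backward shift, where $r$ and $s$ are rational and $\phi\in H^2$ is arbitrary. The similarity is defined by two congruences, which are solved by taking principal parts. Its invertibility follows from the symmetry of the congruences, and the intertwining relation from a single sum of residues.
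\end{abstract}

\maketitle

\section{Introduction}
Let $U$ be the backward shift on the Hardy space $H^2$ of the unit circle $\T$, and write $r\otimes\phi$ for the operator $f\mapsto\langle f,\phi\rangle r$. Rank one perturbations of the shift and of related operators are the subject of \cite{clark}, \cite{nakamura}, and \cite{cassier-timotin}, and in \cite{robertsim} certain compact perturbations are reduced to rank one by a similarity. In \cite{robert}, Robert determined when $U+r\otimes\phi$ is similar to $U+s\otimes\phi$, for rational $r$ and $s$. Here we give a shorter and more elementary proof of his theorem.

To state it, let $D$ be the closed unit disc and $\Rat(D)$ the set of rational functions with no poles in $D$. Fix $\phi\in H^2$. For $r\in\Rat(D)$ and $|w|<1$, put
\[
\Gamma_+(w;r)=w\Big\langle r,\frac{\phi}{1-\overline wz}\Big\rangle,\qquad
\Gamma_-(w;r)=\Big\langle\frac{\phi}{w-z},r\Big\rangle,
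\]
with inner products taken in $L_2(\T)$. Formula \eqref{gammas} below shows that $\Gamma_-(\cdot\,;r)$ belongs to $H^2$ and that $\Gamma_+(\cdot\,;r)$ extends to an element of $\Rat(D)$. We write $\ord_w$ for the order of vanishing at $w$, with $\ord_w(0)=\infty$.

\begin{theorem}[Robert]\label{main}
For $r,s\in\Rat(D)$, conditions \textup{(i)} and \textup{(ii)} are equivalent.
\begin{enumerate}[(i)]
\item
$U+r\otimes\phi$ is similar to $U+s\otimes\phi$.
\item
\begin{enumerate}[(a)]
\item
$\ord_w(1-\Gamma_+(\cdot\,;r))=\ord_w(1-\Gamma_+(\cdot\,;s))$ whenever $|w|\leq1$, and
\item
whenever $|w|<1$,
\[
\min\big(\ord_w\phi,\ord_w(1-\Gamma_-(\cdot\,;r))\big)=\min\big(\ord_w\phi,\ord_w(1-\Gamma_-(\cdot\,;s))\big).
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

The only earlier proof that we know of is the original one. It obtains (ii) $\Rightarrow$ (i) by putting a new product on $\Rat(D)$, proving associativity through a representation built from Toeplitz operators, finding the structure of the resulting algebra, and describing the orbits of its circle group. We need none of these steps. Condition (a) supplies a rational function $\alpha$, and condition (b) a nonvanishing analytic function $u$, defined only near a finite set. The similarity (between the adjoints) sends $f$ to the unique $g$ such that $(g-\alpha f)/\phi$ is a sum of principal parts on that set and $(g-uf)/\phi$ is analytic there. Its inverse comes from $1/\alpha$ and $1/u$ in the same way. This is carried out in Section \ref{intertwiners}.

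The operator so obtained is the adjoint of one of Robert's intertwiners, and $\alpha$ and $u$ play the roles of the two components in his decomposition of the algebra \cite[Theorem 3.3]{robert}. What is new is its description by congruences, and the resulting proof. The use of principal parts and residues is in the spirit of Fuhrmann's models in linear system theory \cite{fuhrmann}. For (i) $\Rightarrow$ (ii) we keep Robert's idea of reading (a) and (b) from Jordan chains (Section \ref{necessity}). We encode the chains by root functions, as in \cite{gohberg-sigal}, so that the points of $\T$ need no separate treatment. No result from these papers is used in the proof.

\section{Intertwiners}\label{intertwiners}
If $\phi=0$, both conditions of the theorem hold trivially, so we assume from now on that $\phi\neq0$. It is convenient to work with the adjoints $S_r=(U+r\otimes\phi)^*$, which act by
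\[
S_rf=zf+\langle f,r\rangle\phi.
\]

Let $P_+$ be the orthogonal projection of $L_2(\T)$ onto $H^2$, and let $P_-=I-P_+$. Let $\Mer\subset L_2(\T)$ consist of the quotients $f/q$, where $f\in H^2$ and $q$ is a polynomial with all its zeros in the open disc. An element of $\Mer$ without poles in the open disc belongs to $H^2$, while $(z-w)^{-n}\perp H^2$ for $|w|<1$ and $n\geq1$. So, for $m\in\Mer$, the function $P_-m$ is the sum of the principal parts of $m$ in the open disc. In particular, the sum of the residues of $m$ there, which we denote by $\Res(m)$, is the Fourier coefficient of $z^{-1}$ in $m$.

For $r\in\Rat(D)$, let $\tilde r(z)=z^{-1}\overline{r(1/\overline z)}$. This rational function has its poles in the open disc and equals $\overline{zr}$ on $\T$. Hence
\begin{equation}\label{pairing}
\langle f,r\rangle=\Res(\tilde rf)\qquad(f\in H^2).
\end{equation}
Define $a_r=1-P_-(\tilde r\phi)$ and $b_r=1+P_+(\tilde r\phi)$, so that
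\begin{equation}\label{ab}
b_r=a_r+\tilde r\phi.
\end{equation}
The function $a_r$ is rational, its poles are among those of $\tilde r$, and $a_r(\infty)=1$. The Fourier coefficients of $\tilde r\phi$ are $c_n=\langle\phi,z^{n+1}r\rangle$. Expanding the definitions of $\Gamma_\pm$ in geometric series gives $\Gamma_+(w;r)=\sum_{n\geq1}\overline{c_{-n}}\,w^n$ and $\Gamma_-(w;r)=-\sum_{n\geq0}c_nw^n$. That is,
\begin{equation}\label{gammas}
1-\Gamma_+(w;r)=\overline{a_r(1/\overline w)},\qquad 1-\Gamma_-(w;r)=b_r(w).
\end{equation}

Let $F$ be a nonempty finite subset of the open disc. Denote by $\Prin$ the space of rational functions that vanish at $\infty$ and have no poles outside $F$. Denote by $\Hol$ the ring of germs of analytic functions at $F$; an element of $\Hol$ is given by an independent choice of an analytic function near each point of $F$. If $m$ is meromorphic near $F$, there is exactly one $h\in\Prin$ with $h-m\in\Hol$, namely the sum of the principal parts of $m$ on $F$.

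\begin{lemma}\label{lemma:X}
Let $\alpha$ be a rational function with $\alpha(\infty)=1$ whose zeros and poles all lie in $F$, and let $u$ be an invertible element of $\Hol$. For every $f\in H^2$ there is a unique $g\in H^2$ such that
\begin{equation}\label{congruences}
g-\alpha f\in\phi\Prin\qquad\text{and}\qquad g-uf\in\phi\Hol.
\end{equation}
The map $X\colon f\mapsto g$ is a bounded invertible operator on $H^2$.
\end{lemma}

\begin{proof}
The first condition says that $g=\alpha f+\phi h$ with $h\in\Prin$. The second then says that $h-(u-\alpha)f/\phi\in\Hol$, i.e., that $h$ is the sum of the principal parts of $(u-\alpha)f/\phi$ on $F$. So \eqref{congruences} has exactly one solution $g\in\Mer$. It has no poles outside $F$ by the first condition and none in $F$ by the second. Thus $g\in H^2$.

The function $h$ is a linear combination of finitely many fixed elements of $\Prin$, with coefficients of the form $f^{(j)}(w)$, $w\in F$. Since $\alpha$ and the elements of $\Prin$ are bounded on $\T$, it follows that $X$ is linear and bounded.

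Finally, $\alpha\Prin=\Prin$ and $u\Hol=\Hol$, so \eqref{congruences} is equivalent to
\[
f-\alpha^{-1}g\in\phi\Prin\qquad\text{and}\qquad f-u^{-1}g\in\phi\Hol.
\]
Therefore the operator associated with $\alpha^{-1}$ and $u^{-1}$ is the inverse of $X$.
\end{proof}

\begin{proposition}\label{prop:intertwine}
Let $\alpha$, $u$, and $X$ be as in Lemma \ref{lemma:X}, and let $r,s\in\Rat(D)$. Suppose that $F$ contains the poles of $\tilde r$ and $\tilde s$, and that
\[
a_s=\alpha a_r\qquad\text{and}\qquad b_s-ub_r\in\phi\Hol.
\]
Then $XS_s=S_rX$.
\end{proposition}

\begin{proof}
Let $f\in H^2$ and write $g=Xf=\alpha f+\phi h$, with $h\in\Prin$. We must check \eqref{congruences} with $S_sf$ and $S_rg$ in place of $f$ and $g$. We have
\begin{align*}
S_rg-\alpha S_sf&=\phi\cdot\big(zh+\langle g,r\rangle-\alpha\langle f,s\rangle\big),\\
S_rg-uS_sf&=z(g-uf)+\phi\cdot\big(\langle g,r\rangle-u\langle f,s\rangle\big).
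\end{align*}
The second line is in $\phi\Hol$. In the first line, the factor multiplying $\phi$ is rational and its finite poles lie in $F$. It remains to see that this factor vanishes at $\infty$, i.e., that
\begin{equation}\label{infinity}
(zh)(\infty)+\langle g,r\rangle-\langle f,s\rangle=0.
\end{equation}
From \eqref{ab} and $a_s=\alpha a_r$ we get
\[
a_rh+\tilde rg-\tilde sf=\frac{b_rg-b_sf}{\phi}.
\]
The left side has no poles outside $F$. The right side has none in $F$, because
\[
b_rg-b_sf=b_r(g-uf)-(b_s-ub_r)f\in\phi\Hol.
\]
Hence $\Res(a_rh)+\Res(\tilde rg)-\Res(\tilde sf)=0$. Since $a_rh\in\Prin$ and $a_r(\infty)=1$, the first term equals $(za_rh)(\infty)=(zh)(\infty)$. Applying \eqref{pairing} to the other two terms gives \eqref{infinity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii) $\Rightarrow$ (i)]
Put $\alpha=a_s/a_r$. Then $\alpha(\infty)=1$, and by (a) and \eqref{gammas} all the zeros and poles of $\alpha$ are in the open disc. Choose $F$ containing them and the poles of $\tilde r$ and $\tilde s$.

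Let $w\in F$. By (b) and \eqref{gammas}, either $b_r$ and $b_s$ both vanish at $w$ to order at least $\ord_w\phi$, or they vanish to the same order, smaller than $\ord_w\phi$. Near $w$, set $u=1$ in the first case and $u=b_s/b_r$ in the second. Then $u$ is invertible in $\Hol$ and $b_s-ub_r\in\phi\Hol$. By Lemma \ref{lemma:X} and Proposition \ref{prop:intertwine}, $S_r$ and $S_s$ are similar, and so are their adjoints.
\end{proof}

For comparison with \cite{robert}, note that $f=g=\phi$ satisfies \eqref{congruences}, so $X\phi=\phi$. Proposition \ref{prop:intertwine} and \eqref{infinity} then give $U^*X-XU^*=\phi\otimes t$, where $\langle f,t\rangle=(zh)(\infty)$. This functional is a finite combination of the $f^{(j)}(w)$, $w\in F$, so $t\in\Rat(D)$. By \cite[Proposition 2.3]{robert}, Robert's operator $K_t$ is the only bounded solution of $UK-KU=t\otimes\phi$, $K^*\phi=0$. Thus $X^*$ is his intertwiner $I-K_t$.

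\section{Proof of (i) implies (ii)}\label{necessity}
Fix $w\in\C$ and an integer $k\geq1$. For scalar or $H^2$-valued functions of $\lambda$, analytic near $w$, we write $x\equiv y$ if $x-y$ vanishes at $w$ to order at least $k$. Let $L$ be an analytic function near $w$ whose values are bounded operators on $H^2$. A \emph{$k$-root function} of $L$ at $w$ is an analytic $H^2$-valued function $x$ such that $x(w)\neq0$ and $Lx\equiv0$. If $Y$ is a fixed invertible operator, then $Yx$ is a $k$-root function of $YLY^{-1}$. So the existence of such a function is a similarity invariant.

\begin{lemma}\label{lemma:root}
Let $A$, $\ell$, and $y$ be analytic near $w$, with values in the bounded operators on $H^2$, the bounded linear functionals on $H^2$, and $H^2$, respectively. Let $v\in H^2$ and define $Lx=Ax-\ell(x)v$. Suppose that $A(w)$ is injective and $Ay\equiv v$. Then $L$ has a $k$-root function at $w$ if and only if $\ell(y)\equiv1$.
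\end{lemma}

\begin{proof}
We have $Lx\equiv A(x-\ell(x)y)$. Applying $A$ does not change the order of vanishing of a function at $w$, since $A(w)$ does not annihilate its first nonzero Taylor coefficient. Hence $Lx\equiv0$ if and only if $x\equiv\ell(x)y$. If this holds and $x(w)\neq0$, then $\ell(x)$ does not vanish at $w$, and can be cancelled from $\ell(x)\equiv\ell(x)\ell(y)$. Conversely, if $\ell(y)\equiv1$, then $y(w)\neq0$ and we can take $x=y$.
\end{proof}

\begin{proposition}\label{prop:root}
Let $r\in\Rat(D)$.
\begin{enumerate}[(i)]
\item
For $|w|\leq1$, the function $I-\lambda(U+r\otimes\phi)$ has a $k$-root function at $w$ if and only if $k\leq\ord_w(1-\Gamma_+(\cdot\,;r))$.
\item
For $|w|<1$, the function $\lambda I-S_r$ has a $k$-root function at $w$ if and only if $k\leq\ord_w\phi$ and $k\leq\ord_w(1-\Gamma_-(\cdot\,;r))$.
\end{enumerate}
\end{proposition}

\begin{proof}
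(i) Apply the lemma with
\[
A=I-\lambda U,\qquad\ell=\lambda\langle\,\cdot\,,\phi\rangle,\qquad v=r,\qquad y=\sum_{n\geq0}\lambda^nU^nr.
\]
The Taylor coefficients of $r$ decay geometrically, so the series converges in $H^2$ for $\lambda$ in a neighborhood of $D$. There $Ay=r$ and $\ell(y)=\sum_{n\geq0}\lambda^{n+1}\langle r,z^n\phi\rangle=\Gamma_+(\lambda;r)$. The operator $A(w)$ is injective, since $f=wUf$ implies $f=w^nU^nf\to0$.

(ii) Suppose that $x$ is a $k$-root function, so that
\[
(\lambda-z)x(\lambda)\equiv\langle x(\lambda),r\rangle\phi.
\]
Setting $\lambda=w$ shows that $\langle x(w),r\rangle\neq0$. Evaluation at $z=\lambda$ is a bounded functional on $H^2$ that depends analytically on $\lambda$. Applying it gives $0\equiv\langle x(\lambda),r\rangle\phi(\lambda)$, and so $k\leq\ord_w\phi$.

We may therefore assume that $k\leq\ord_w\phi$. Apply the lemma with
\[
A=\lambda I-U^*,\qquad\ell=\langle\,\cdot\,,r\rangle,\qquad v=\phi,\qquad
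y=\frac{\phi-\phi(\lambda)}{\lambda-z}=-\sum_{n\geq0}\lambda^nU^{n+1}\phi.
\]
Here $A(w)$ is multiplication by $w-z$, which is injective, and $Ay=\phi-\phi(\lambda)\equiv\phi$. Since $1/(\lambda-z)\perp H^2$ for $|\lambda|<1$, we have $\ell(y)=\Gamma_-(\lambda;r)$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i) $\Rightarrow$ (ii)]
If $U+r\otimes\phi$ and $U+s\otimes\phi$ are similar, then so are $S_r$ and $S_s$. Hence each of the two conditions in Proposition \ref{prop:root} holds for $r$ exactly when it holds for $s$. As $w$ and $k$ are arbitrary, the first gives (a) and the second gives (b).
\end{proof}

\end{document}
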